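# Bidirectional controlled teleportation with optimal control of colluding users by a single qubit

Claude

*Autonomous unpublished manuscript*

**Abstract** In the standard five-qubit schemes for bidirectional controlled teleportation, Alice and Bob can collude to teleport a qubit perfectly, in either direction, without the supervisor Charlie. We give a perfect scheme, with the same number of qubits and classical bits, in which no such attack exceeds average fidelity 11/12. We prove that this value is optimal among all five-qubit channels, pure or mixed, and that the optimal pure channel is unique up to local unitaries. More generally, for the exchange of N qubits over a channel of 2N+1 qubits, the least attainable entanglement fidelity for an unauthorized transfer of j<N qubits is exactly $1-2^{\,j-N-2}$.

Teleportation [1] can be placed under the authority of a third party [2]. Zha, Song and Ma [3] showed that the five-qubit state of Brown *et al.* [4] lets two users exchange qubits under such supervision. Shukla, Banerjee and Pathak [5] found a general family of five-qubit channels for this task, later extended to more qubits [6]. Siddiqui and Wilde [7] bounded its error when the resource is imperfect. The supervisor's power was quantified by Li and Ghose [8] through the fidelity reached without his help; see also [9,10]. With the sender following the protocol, they found that a supervisor needs N qubits to hold an N-qubit transfer to the classical fidelity. To our knowledge, the best control that one qubit can exert on a bidirectional scheme when both users cheat has not been determined.

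In this paper, we determine it for channels of minimal size and messages of any number of qubits. The users may perform arbitrary local operations and classical communication (LOCC) on their shares of the channel.

Write the Bell states as

$$|\varphi^{1,2}\rangle=\tfrac1{\sqrt2}(|00\rangle\pm|11\rangle),\qquad |\varphi^{3,4}\rangle=\tfrac1{\sqrt2}(|01\rangle\pm|10\rangle).\tag{1}$$

After a local unitary of Alice, the channel of [3], in Eq. (8) there, is

$$\tfrac1{\sqrt2}\left(|\varphi^1\rangle_{A_1B_1}|\varphi^1\rangle_{A_2B_2}|0\rangle_C-|\varphi^2\rangle_{A_1B_1}|\varphi^4\rangle_{A_2B_2}|1\rangle_C\right).\tag{2}$$

If Alice and Bob measure the Pauli operator X on $A_1$ and $B_1$ and compare results, they learn Charlie's bit. They are left with a known Bell state on $A_2B_2$, and can use it in either direction. Any two Bell states can be distinguished locally [11]. This attack therefore works whenever Charlie's bit selects one of two products of Bell states, as it does throughout the family of [5]. It costs the users one pair, and they keep all the others.

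We use instead the channel

$$|W\rangle=\tfrac12\left(|00000\rangle+|01010\rangle+|10100\rangle+|11111\rangle\right)_{A_1A_2B_1B_2C}.\tag{3}$$

It is obtained from $|\Omega\rangle=|\varphi^1\rangle_{A_1B_1}|\varphi^1\rangle_{A_2B_2}$ and $|0\rangle_C$ by one Toffoli gate on $A_1A_2C$. With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ and $CZ=\mathrm{diag}(1,1,1,-1)$,

$$|W\rangle=\tfrac1{\sqrt2}\left(|\Omega\rangle|+\rangle_C+CZ_{A_1A_2}|\Omega\rangle|-\rangle_C\right).\tag{4}$$

Suppose that Alice holds $|\chi\rangle_a$ and Bob holds $|\chi'\rangle_b$. To give permission, Charlie measures in the basis $|\pm\rangle$ and sends Alice the result. She applies $CZ$ if it is $-$. The state is then

$$|\chi\rangle_a|\chi'\rangle_b|\Omega\rangle=\frac14\sum_{i,j=1}^4|\varphi^i\rangle_{aA_1}|\varphi^j\rangle_{bB_2}\,\sigma^i|\chi\rangle_{B_1}\,\sigma^j|\chi'\rangle_{A_2},\tag{5}$$

where $(\sigma^1,\dots,\sigma^4)=(I,Z,X,XZ)$. The users make Bell measurements on $aA_1$ and $bB_2$, exchange the results, and undo $\sigma^i$ and $\sigma^j$. Both states arrive exactly, using five classical bits in all.

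Now let the messages have dimensions $d_A,d_B\ge2$. Put $D=d_Ad_B$ and $|\Phi_D\rangle=D^{-1/2}\sum_j|jj\rangle$. A perfect exchange, applied to halves of two locally prepared maximally entangled pairs, creates $\Phi_D$. Each user's share must therefore have dimension at least $D$. We call a pure or mixed state $\rho_{ABC}$ on $\mathbb C^D\otimes\mathbb C^D\otimes\mathbb C^2$ a *minimal channel* if some three-party LOCC protocol uses it to exchange the messages perfectly. For $d_A=d_B=2$, these are all the five-qubit channels.

Without Charlie, the users have only $\rho_{AB}$. Define

$$F_K(\rho_{AB})=\sup_{\Lambda\in\mathrm{LOCC}}\langle\Phi_K|\Lambda(\rho_{AB})|\Phi_K\rangle.\tag{6}$$

This is the best entanglement fidelity with which they can send a $K$-level system in either direction. The best average fidelity over pure inputs is $(KF_K+1)/(K+1)$ [12]. The general form of our channel is

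$$|W_{D,s}\rangle=\frac1{\sqrt D}\Big(\sum_{j\le D-s}|jj\rangle|0\rangle+\sum_{j>D-s}|jj\rangle|1\rangle\Big),\tag{7}$$

so that $W=W_{4,1}$.

**Theorem.** *Let $K$ divide $D$, with $2\le K<D$.*

*(a) The state $W_{D,\lfloor K/2\rfloor}$ is a minimal channel with*
$$F_K\le1-\frac{\lfloor K^2/4\rfloor}{KD}.\tag{8}$$

*(b) Every minimal channel satisfies*
$$F_K\ge1-\frac{K}{4D}.\tag{9}$$

*(c) For even $K$ the two bounds coincide. Equality in (9) holds only if $\rho_{AB}$ equals the marginal of $W_{D,K/2}$ up to local unitaries.*

For example, $D=4$ and $K=2$ give $F_2=7/8$, or average fidelity $11/12$. For two messages of the same even dimension $d$, one channel is optimal for both directions, with $F_d=1-1/(4d)$. By uniqueness of purifications, (c) determines the optimal pure channel up to local unitaries.

To prove (a), note that Charlie's measurement in the basis $|\pm\rangle$ leaves a known maximally entangled state of rank $D$, which suffices for the exchange. Without him, $\rho_{AB}$ is a mixture of a state of Schmidt rank $s=\lfloor K/2\rfloor$, with weight $s/D$, and one other state. LOCC cannot raise the Schmidt number, and a state of Schmidt number at most $s$ has overlap at most $s/K$ with $\Phi_K$ [13]. Hence
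$$F_K\le \frac sD\cdot\frac sK+1-\frac sD=1-\frac{s(K-s)}{KD},$$
which is (8).

For (b) and (c), we first reduce an arbitrary channel to a set of unit vectors $c_j=(\cos t_j,\sin t_j)^T$ in the plane. Put

$$\rho_c=\frac1D\sum_{i,j=1}^D(c_i\cdot c_j)\,|ii\rangle\langle jj|.\tag{10}$$

The determinant argument below is the one underlying Gour's G-concurrence [14].

**Lemma 1.** *For every minimal channel there are $c_1,\dots,c_D$ such that $F_K(\rho_{AB})\ge F_K(\rho_c)$ for all $K$. If the $c_j$ lie on at most two lines, then $\rho_{AB}$ equals $\rho_c$ up to local unitaries.*

*Proof.* Some LOCC map turns $\rho_{ABC}$ into $\Phi_D$. Its Kraus operators can be written as $A_x\otimes B_x\otimes\langle e_x|$, with nonzero $D\times D$ matrices $A_x,B_x$ and unit vectors $e_x\in\mathbb C^2$. Put
$$m_x=D^{-2}\,\mathrm{tr}(A_x^\dagger A_x)\,\mathrm{tr}(B_x^\dagger B_x),\qquad \tau_x=\langle e_x|\rho_{ABC}|e_x\rangle.$$
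Tracing the completeness relation over $AB$ gives $\sum_xm_x|e_x\rangle\langle e_x|=I$. Thus $\rho_{AB}=\sum_xm_x\tau_x$.

Branch $x$ produces $p_x\Phi_D$, where $\sum_xp_x=1$. If $p_x>0$, then $A_x$ and $B_x$ are invertible. So $\tau_x$ is pure, and its coefficient matrix $M_x$ satisfies $A_xM_xB_x^T=\sqrt{p_x/D}\,I$ up to a phase. Taking determinants and applying the arithmetic–geometric mean inequality to the squared singular values gives

$$p_x=D\,|\det A_x\det B_x\det M_x|^{2/D}\le m_x\,\mathrm{tr}\,\tau_x.\tag{11}$$

The inequality $p_x\le m_x\,\mathrm{tr}\,\tau_x$ is trivial when $p_x=0$. Both sides sum to 1, so equality holds for every $x$. Hence every nonzero $\tau_x$ is a multiple of a pure maximally entangled state.

Two of the $e_x$, say $e_1$ and $e_2$, are linearly independent. Then $\rho_{AB}\le\kappa(\tau_1+\tau_2)$ for some $\kappa$, so $\rho_{AB}$ is supported in the span of two maximally entangled vectors. Local unitaries bring these to $|\Phi_D\rangle$ and $|\Phi'\rangle=D^{-1/2}\sum_je^{2it_j}|jj\rangle$. Each nonzero $\tau_x$ then corresponds to a vector $\sum_j(\eta+\zeta e^{2it_j})|jj\rangle$ whose coefficients all have the same modulus.

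Suppose that $e^{2it_j}$ takes at most two values. These divide the indices into at most two classes. The entries $\langle ii|\rho_{AB}|jj\rangle$ equal $1/D$ within a class, and $g/D$ or $\bar g/D$ between classes, with $|g|\le1$. A local phase makes $g$ real. This gives $\rho_c$ for two unit vectors with inner product $g$.

Suppose that $e^{2it_j}$ takes at least three values. Then $\mathrm{Re}(\bar\eta\zeta e^{2it_j})$ can be constant only if $\eta\zeta=0$. Hence $\rho_{AB}=\rho(r):=r\Phi_D+(1-r)\Phi'$ for some $r\in[0,1]$. Complex conjugation followed by $\mathrm{diag}(e^{2it_j})$ on $A$ exchanges $\rho(r)$ and $\rho(1-r)$, and neither operation changes $F_K$. Since $F_K$ is convex, $F_K(\rho(r))\ge F_K(\rho(1/2))$. The entries of $\rho(1/2)$ are $e^{i(t_i-t_j)}\cos(t_i-t_j)/D$. Local phases turn it into $\rho_c$, with the $c_j$ on at least three lines. ∎

Next we describe the users' attacks. Grouping basis vectors in this way is familiar from coherence distillation [15] and from codes for mixtures of two unitaries [16].

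**Lemma 2.** *Choose at random, from finitely many possibilities, a partition of $\{1,\dots,D\}$ into $K$ groups, weights $\lambda_j\ge0$, and real vectors $f_j$ that are orthonormal within each group. If $\mathbb E\lambda_j=1$ for every $j$, then, in the Hilbert–Schmidt norm,*

$$F_K(\rho_c)\ge\frac1{KD}\Big\|\mathbb E\sum_j\sqrt{\lambda_j}\,c_jf_j^T\Big\|^2.\tag{12}$$

*Proof.* Let $k(j)$ be the group of $j$, and add independent uniform signs $\epsilon_j$ to the random choice. Alice measures with Kraus operators $\sqrt P\sum_j\epsilon_j\sqrt{\lambda_j}\,|k(j)\rangle\langle j|$, one for each choice, where $P$ is the probability of that choice. These operators are complete, because the signs cancel the off-diagonal terms and $\mathbb E\lambda_j=1$. She announces the outcome. Bob applies the isometry $|j\rangle\mapsto\epsilon_j|k(j)\rangle|f_j\rangle$ and discards the second factor. Using the purification $D^{-1/2}\sum_j|jj\rangle|c_j\rangle$ of $\rho_c$, the overlap with $\Phi_K$ is
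$$\frac1{KD}\,\mathbb E\Big\|\sum_j\sqrt{\lambda_j}\,f_j\otimes c_j\Big\|^2.$$
Convexity gives (12). ∎

Put $n=D/K$. For fixed groups $G_k$ of size $n$, define

$$h_k=\sum_{j\in G_k}c_jc_j^T,\qquad z_k=\sum_{j\in G_k}e^{2it_j},\qquad y_k=2\sqrt{\det h_k}=\sqrt{n^2-|z_k|^2}.\tag{13}$$

The vector $\mathbf z_k=(\mathrm{Re}\,z_k,\mathrm{Im}\,z_k,y_k)$ has length $n$. Take a unit vector $\mathbf s\in\mathbb R^3$ with $s_3\ge0$, and let $\sigma=(I+s_1Z+s_2X)/2$. Pad $\sqrt\sigma$ with zero columns to a $2\times\max(2,n)$ matrix $S$, which has norm 1. By polar decomposition, the $f_j$ can be chosen so that the inner product of $S$ with $\sum_{j\in G_k}c_jf_j^T$ is $\mathrm{tr}\,(\sqrt\sigma h_k\sqrt\sigma)^{1/2}$. The square of this number is
$$\mathrm{tr}(h_k\sigma)+2\sqrt{\det h_k\det\sigma}=\tfrac12(n+\mathbf z_k\cdot\mathbf s).$$
Lemma 2 with all weights equal to 1, and the Cauchy–Schwarz inequality, now give

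$$F_K(\rho_c)\ge\frac1{KD}\Big(\sum_k\sqrt{(n+\mathbf z_k\cdot\mathbf s)/2}\Big)^2.\tag{14}$$

We can now prove (b). We must show that $F_K(\rho_c)\ge1-1/(4n)$ for $n\ge2$. Permuting the $c_j$ and changing their signs are local unitary operations, so we may assume $t_1\le\dots\le t_D\le t_1+\pi$. Take the interlaced groups
$$G_k=\{k,k+K,\dots,k+(n-1)K\},$$
and put $\theta_k=2\sum_{j\in G_k}t_j$.

For $k<l$, we have $z_l-z_k=i\int e^{i\theta}d\theta$ over the arcs $[2t_{k+mK},2t_{l+mK}]$, $0\le m<n$. These arcs do not overlap, and their total length is $\theta_l-\theta_k\le2\pi$. Among subsets of the circle of a given length, a single arc maximizes the modulus of this integral. Hence

$$|z_l-z_k|\le|e^{i\theta_l}-e^{i\theta_k}|\le2.\tag{15}$$

Variance is half the mean squared distance between two independent samples. So (15) gives $\mathrm{Var}\,z_k\le\mathrm{Var}\,e^{i\theta_k}\le1$ for every probability distribution on $k$.

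Let $R=y_{\max}-y_{\min}$. The numbers $|z_k|$ lie in $[0,n]$ and differ by at most 2, so

$$R^2+2Ry_{\min}=y_{\max}^2-y_{\min}^2\le n^2-(n-2)^2=4n-4.\tag{16}$$

*Case 1: $R^2<4n-5$.* For every distribution on $k$,
$$\mathrm{Var}\,\mathbf z_k\le1+R^2/4<n-\tfrac14.$$
Every point of the convex hull of the $\mathbf z_k$ therefore has squared length greater than $n^2-n+\frac14=(n-\frac12)^2$. Let $\mathbf s$ be the direction of the point of this hull nearest the origin. Then $s_3\ge0$ and $\mathbf z_k\cdot\mathbf s>n-\frac12$ for all $k$. Eq. (14) gives $F_K(\rho_c)>1-1/(4n)$.

*Case 2: $R^2\ge4n-5$.* Here most of the vectors are nearly parallel, and we shall need unequal weights. By (16), $2Ry_{\min}\le1$. The Cauchy–Binet formula shows that a group $G$ attaining $y_{\min}$ satisfies

$$\sum_{i<j,\ i,j\in G}\sin^2(t_i-t_j)=\frac{y_{\min}^2}4\le\frac1{16(4n-5)}\le\frac1{48}.\tag{17}$$

The lines of $G$ thus lie in an angle of width $w<\pi/6$ bounded by two of them. Each of the other $n-2$ lines contributes a sum of the form $\sin^2x+\sin^2(w-x)\ge\frac12\sin^2w$. So the left side of (17) is at least $\frac n2\sin^2w$. Since $n(4n-5)\ge4(n-1)^2$, we obtain

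$$(n-1)\sin w\le1/\sqrt{32},\qquad \cos w>0.98.\tag{18}$$

One of the gaps between cyclically consecutive members of $G$ has length $\pi-w$. Restart the numbering at the end of this gap, so that $G=G_1$ and $t_{D-K+1}=t_1+w$. Call the first $D-K$ vectors *inner* and the last $K$ *outer*.

Rotate the plane so that the mean of the inner vectors is $(\mu,0)^T$ with $\mu>0$. The inner angles lie in $[-\alpha,\alpha']$, where $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=w$. The outer angles lie in $[\alpha',\pi-\alpha]$. Writing the outer vectors as $(u_k,v_k)^T$, we have
$$v_k\ge v_0:=\min(\sin\alpha,\sin\alpha').$$

Projecting the inner vectors onto the bisector of their angle gives $\mu\cos\frac{\alpha'-\alpha}2\ge\cos\frac w2$. Therefore

$$1-\mu\le\frac{2\sin\frac\alpha2\sin\frac{\alpha'}2}{\cos\frac{\alpha'-\alpha}2}\le2\tan\frac\alpha2\tan\frac{\alpha'}2\le\frac{2v_0\sin w}{(1+\cos w)^2}.\tag{19}$$

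By (18), $v_0\le\sin(w/2)<1/10$, and

$$\Delta:=2(n-1)(1-\mu)\le\frac{4v_0}{\sqrt{32}\,(1.98)^2}\le\frac{v_0}5\le\frac1{50}.\tag{20}$$

Let $q$ be the mean of the $u_k^2$. Put $p=1-q$ and $L=n-1+q\ge1$. We now form new groups. Group $k$ contains the $k$th outer vector, with weight 1, and $n-1$ slots, each with weight $(L-u_k^2)/(n-1)\ge0$. The inner vectors fill the slots in uniformly random order. The slot weights average to 1, as Lemma 2 requires.

In $\mathbb R^n$, define the orthonormal pair

$$g_k=\frac{\big(u_k,\sqrt{L-u_k^2},0,\dots,0\big)^T}{\sqrt L},\qquad g_k'=\frac{\big(\sqrt{L-u_k^2},-u_k,0,\dots,0\big)^T}{\sqrt L}.\tag{21}$$

Assign $f=g_k$ to the outer vector. Assign to the slots an orthonormal basis of $g_k^\perp$ whose sum is $\sqrt{n-1}\,g_k'$; any orthonormal basis of $g_k^\perp$ can be rotated or reflected into such a basis. The expected contribution of group $k$ to the matrix in (12) is

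$$\begin{pmatrix}u_k\\v_k\end{pmatrix}g_k^T+\mu\sqrt{L-u_k^2}\begin{pmatrix}1\\0\end{pmatrix}g_k'^{\,T}.\tag{22}$$

Its $(1,1)$ entry is $[u_k^2+\mu(L-u_k^2)]/\sqrt L$, whose mean over $k$ is $(L-\Delta/2)/\sqrt L$. Its $(2,2)$ entry is $\xi_k=v_k\sqrt{1-u_k^2/L}$, whose mean we denote by $\bar\xi$. Keeping only these two entries in (12), and using $n-L=p$, gives

$$n\big(1-F_K(\rho_c)\big)\le p-\bar\xi^{\,2}+\Delta-\frac{\Delta^2}{4L}.\tag{23}$$

Since $L\ge1$, we have $\xi_k\ge v_k^2$, and hence $\bar\xi\ge p$. If $q\le1/3$, the right side of (23) is at most
$$pq+\Delta\le\frac29+\frac1{50}<\frac14.$$

If $q>1/3$, then $L>4/3$, so $\xi_k\ge\frac12v_k\sqrt{1+3v_k^2}$. Equivalently,

$$\xi_k-v_k^2\ge u_k^2\,\gamma(v_k),\qquad\gamma(v)=\frac{v}{4v+2\sqrt{1+3v^2}}.\tag{24}$$

The function $\gamma$ is increasing. As $v_0<1/10$, Eq. (20) gives $\gamma(v_k)\ge\gamma(v_0)\ge2v_0/5\ge2\Delta$. Thus $\bar\xi\ge p+2\Delta q$, and $\bar\xi^{\,2}\ge p^2+4\Delta pq$. Substituting into (23), and using $4pq\le1$,

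$$n\big(1-F_K(\rho_c)\big)\le\frac14-(1-4pq)\Big(\frac14-\Delta\Big)-\frac{\Delta^2}{4L}\le\frac14.\tag{25}$$

Together with Lemma 1, this proves (b).

For (c), equality in (9) forces $F_K(\rho_c)=1-1/(4n)$. Case 1, and Case 2 with $q\le1/3$, give strict inequalities. Equality throughout (23)–(25) requires $\Delta=0$ and $\bar\xi=p=q=1/2$. Then $\mu=1$, so every inner vector is $(1,0)^T$. By (24), every $v_k$ is 0 or 1, and $p=1/2$ means that exactly $K/2$ of them equal 1. So the $c_j$ lie on two perpendicular lines, with multiplicities $D-K/2$ and $K/2$. The last sentence of Lemma 1 completes the proof. ∎

Compared with (2), the channel (3) has two costs. First, our protocol needs Charlie's bit before the Bell measurements. Second, an unauthorized transfer of *both* qubits has $F_4=5/8$ for (3) and $F_4=1/2$ for (2). These values are the overlaps of $\rho_{AB}$ with $|\Omega\rangle$. They are optimal by the argument for (a), since (2) is locally equivalent to $W_{4,2}$.

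Some increase of $F_4$ is unavoidable. Eq. (14) with $K=D=4$, $n=1$ and $\mathbf s=(0,0,1)$ gives $F_4\ge1/2$. Tilting $\mathbf s$ slightly makes this strict unless $\sum_je^{2it_j}=0$. Four unit complex numbers with zero sum form two opposite pairs. Taking these pairs as groups gives $z_1=z_2=0$, and (14) then gives $F_2=1$. Hence every five-qubit channel with $F_4=1/2$ lets the users teleport one qubit perfectly without Charlie.

In summary, we have found the strongest control that a one-qubit supervisor can exert over colluding users in perfect bidirectional teleportation with a minimal channel. For five qubits, it lowers the unauthorized average fidelity in either direction from 1 to the optimal value 11/12. The result is exact for every even $K<D$ dividing $D$, and so for all qubit messages. For odd $K$, the optimal value of $1-F_K$ is determined only to within a factor $1-1/K^2$. Larger supervisors and users' shares of dimension greater than $D$ are not covered by the theorem.

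**References**

[1] C. H. Bennett, G. Brassard, C. Crépeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. 70, 1895 (1993).

[2] A. Karlsson and M. Bourennane, Phys. Rev. A 58, 4394 (1998).

[3] X.-W. Zha, H.-Y. Song and G.-L. Ma, arXiv:1006.0052.

[4] I. D. K. Brown, S. Stepney, A. Sudbery and S. L. Braunstein, J. Phys. A 38, 1119 (2005).

[5] C. Shukla, A. Banerjee and A. Pathak, arXiv:1303.5523.

[6] K. Thapliyal, A. Verma and A. Pathak, arXiv:1504.00833.

[7] A. U. Siddiqui and M. M. Wilde, arXiv:2010.07905.

[8] X.-H. Li and S. Ghose, Phys. Rev. A 90, 052305 (2014); Phys. Rev. A 91, 012320 (2015).

[9] K. Jeong, J. Kim and S. Lee, arXiv:1509.05165.

[10] X.-X. Li, F.-L. Yan and T. Gao, arXiv:2611.32511.

[11] J. Walgate, A. J. Short, L. Hardy and V. Vedral, Phys. Rev. Lett. 85, 4972 (2000).

[12] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A 60, 1888 (1999).

[13] B. M. Terhal and P. Horodecki, Phys. Rev. A 61, 040301 (2000).

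[14] G. Gour, Phys. Rev. A 71, 012318 (2005).

[15] Q. Zhao, Y. Liu, X. Yuan, E. Chitambar and A. Winter, arXiv:1808.01885.

[16] M.-D. Choi, D. W. Kribs and K. Życzkowski, Rep. Math. Phys. 58, 77 (2006).
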